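# Hardness of the Hopf and co-Hopf properties of finitely presented groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate in the arithmetical hierarchy the problems of recognizing Hopfian and co-Hopfian groups from finite presentations. The first is $\Pi^0_2$-complete and the second is $\Pi^0_3$-complete. Both lower bounds already hold for split extensions of abelian groups by torsion-free hyperbolic groups.

*Keywords:* finitely presented group, Hopfian, co-Hopfian, arithmetical hierarchy, decision problems.

## Introduction

A group is *Hopfian* if all its surjective endomorphisms are injective, and *co-Hopfian* if all its injective endomorphisms are surjective. In other words, it is not isomorphic to a proper quotient, respectively a proper subgroup, of itself. An endomorphism of a finitely presented group is described by finitely many words. Both properties are therefore arithmetical, and one may ask for their exact level.

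The Adian–Rabin theorem [Rab58] shows that many properties of finitely presented groups are undecidable. It does not apply directly to Hopficity, because every finitely presented group embeds in a finitely presented Hopfian one [MS71]. Collins [Col69] proved that Hopficity is undecidable all the same.

Exact levels are known for some other properties. Having a solvable word problem is $\Sigma^0_3$-complete [BR66], and torsion-freeness is $\Pi^0_2$-complete [Lem97]. General $\Pi^0_2$-hardness results for recursive, rather than finite, presentations are given in [BCR20]. To our knowledge the level of Hopficity had not been determined.

**Theorem 0.1.** *Given a finite presentation as input, it is $\Pi^0_2$-complete to decide whether the group it defines is Hopfian.*

In particular, neither the Hopfian nor the non-Hopfian finite presentations can be enumerated.

Co-Hopficity is easily seen to be undecidable, since $G*G$ is co-Hopfian exactly when $G$ is trivial. This only gives $\Sigma^0_1$-hardness. We show that the true level is two steps higher, so that the problem stays undecidable even with an oracle for Hopficity.

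**Theorem 0.2.** *Given a finite presentation as input, it is $\Pi^0_3$-complete to decide whether the group it defines is co-Hopfian.*

A lower bound of this kind requires control of *all* the endomorphisms of a finitely presented group, and an embedding theorem alone does not provide it. We obtain this control with a construction that turns a finitely presented module over a recursively presented ring into a finitely presented group, and preserves both properties in both directions. It uses Higman's rope trick [Hig61] and the Rips construction [Rip82]. It also uses a computation with Steinberg relations in the spirit of [KM99], and a variant of Baumslag's way of deriving infinitely many commutation relations from finitely many [Bau72].

All our groups contain non-abelian free subgroups. We do not know whether the two theorems remain true for finitely presented solvable groups.

Section 1 contains the definitions and the known results that we use, and Section 2 the construction. Theorems 0.1 and 0.2 are proved in Sections 3 and 4.

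## 1. Preliminary definitions

### 1.1 Rings and modules

Rings are associative and unital, and modules are left modules. A *recursively presented* group or ring is given by a finite set of generators and an algorithm enumerating its defining relations. A *finitely presented module* is given by finitely many generators and finitely many linear relations. A module over a group $H$ is a $\mathbb ZH$-module.

Hopfian and co-Hopfian modules are defined as for groups, using module endomorphisms. We write $[g,h]=ghg^{-1}h^{-1}$, and $F_2$ for the free group of rank two.

### 1.2 Embeddings and hyperbolic groups

We use Britton's lemma and basic Bass–Serre theory [LS77, Ser80], together with the following results.

**(F1)** From a recursive presentation of a group $H$, one can compute a finite presentation of a group $E$ and words defining an embedding $H\to E$. This is Higman's theorem [Hig61]; see [Chi14] for its uniformity.

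**(F2)** From a finite presentation of a group $Q$, one can compute a finite presentation of a torsion-free hyperbolic group $R$, an epimorphism $R\to Q$, and two elements generating its kernel. This kernel is non-trivial [Rip82].

**(F3)** In a torsion-free hyperbolic group, the normalizer of a non-trivial abelian subgroup is cyclic [BH99].

**(F4)** Let $R$ be a non-cyclic torsion-free hyperbolic group. Then $R$ is Hopfian [Sel99]. If $R$ is freely indecomposable, it is co-Hopfian [Sel97]. If $R$ splits over neither the trivial group nor $\mathbb Z$, then $\mathrm{Out}(R)$ is finite [Pau91, BF95].

### 1.3 The arithmetical hierarchy

A set is $\Sigma^0_1$ if it is recursively enumerable. It is $\Pi^0_n$ if its complement is $\Sigma^0_n$, and $\Sigma^0_{n+1}$ if it is the projection of a $\Pi^0_n$ set. Hardness and completeness refer to many-one reductions.

Let $W_e\subseteq\mathbb N$ be the set of inputs on which the $e$-th Turing machine halts. The set
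$$\mathbf{TOTAL}=\{e : W_e=\mathbb N\}$$
is $\Pi^0_2$-complete, and the set
$$\mathbf{COFINITE}=\{e:\mathbb N\setminus W_e\text{ is finite}\}$$
is $\Sigma^0_3$-complete [Soa87].

Equality of two words in a finitely presented group is $\Sigma^0_1$, uniformly in the presentation. Hence it is $\Sigma^0_1$ that a tuple of words defines an endomorphism, and also that this endomorphism is surjective.

## 2. From modules to groups

Both reductions rest on the following statement.

**Theorem 2.1.** *There is an algorithm which, given a recursively presented ring $A$ and a finitely presented $A$-module $N$, outputs a finite presentation of a group $G(A,N)=V\rtimes R$ with the following properties.*

1. *$R$ is torsion-free hyperbolic. As an abelian group, $V$ is a direct sum of a non-empty family of copies of $N$.*
2. *The generators are listed as elements of $V$ and elements of $R$.*
3. *$G(A,N)$ is Hopfian if and only if $N$ is Hopfian.*
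4. *$G(A,N)$ is co-Hopfian if and only if $N$ is co-Hopfian.*

We change the ring three times, without ever changing the endomorphisms.

**Definition 2.2 (replica).** Let $M$ and $M'$ be modules, possibly over different rings. We call $M'$ a *replica* of $M$ if, as an abelian group, it is a direct sum of a non-empty family of copies of $M$, in such a way that the endomorphisms of $M'$ are exactly the maps acting by one and the same endomorphism of $M$ on every summand.

A replica of a replica is a replica. A replica of $M$ is Hopfian, respectively co-Hopfian, if and only if $M$ is.

### 2.1 Changing the ring

**Lemma 2.3.** *From $A$ and $N$ one can compute a recursively presented group $H$ and a finitely presented $H$-module which is a replica of $N$.*

*Proof.* Let $H$ be the Steinberg group $\mathrm{St}_4(A)$. It has generators $x_{ij}(a)$, for $i\ne j$ in $\{1,2,3,4\}$ and $a\in A$, and relations
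$$x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{kl}(b)]=1\quad(j\ne k,\ i\ne l),$$
$$x_{ij}(a)\,x_{jk}(b)=x_{ik}(ab)\,x_{jk}(b)\,x_{ij}(a)\quad(i,j,k\text{ distinct}).\tag{1}$$

Let $S$ consist of $1$ and the generators of $A$. We have $x_{ik}(ab)=[x_{il}(a),x_{lk}(b)]$ for every $l\notin\{i,k\}$. So each $x_{ik}(a)$ can be written effectively as a word in the finitely many $x_{pq}(s)$ with $s\in S$, and $H$ is recursively presented.

Fix an index $j$. In the commutator formula we can always choose $l\neq j$. Hence the elements $x_{ik}(s)$ with $k\ne j$ and $s\in S$ generate a subgroup containing every $x_{ik}(a)$ with $k\neq j$.

The group $H$ acts on $N^4$, where $x_{ij}(a)$ acts as the elementary matrix $1+aE_{ij}$. The image of $\mathbb ZH$ contains all the $aE_{ij}$ with $i\neq j$, and so also $aE_{ii}=(aE_{ij})E_{ji}$. An additive map commuting with all these matrices acts by a single $A$-linear map on the four coordinates. Thus $N^4$ is a replica of $N$.

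It remains to present $N^4$, and we begin with $A^4$. Let $P$ be the $H$-module with generators $e_1,\dots,e_4$ and the finitely many relations
$$x_{ik}(s)e_j=e_j\quad(k\ne j,\ s\in S),\qquad x_{ij}(1)e_j=e_j+e_i .$$
By the above, $x_{ik}(a)$ fixes $e_j$ for all $a$ when $k\ne j$. We make four observations.

* The element $e_i(a):=(x_{ij}(a)-1)e_j$ does not depend on $j\neq i$. Indeed, applying (1) with $b=1$ to $e_k$ gives
$$e_k+e_j+(x_{ij}(a)-1)e_j=e_k+e_j+(x_{ik}(a)-1)e_k.$$
* If $k\ne j$, then $x_{lk}(c)$ fixes $e_j(b)$. Choose $m\notin\{j,k,l\}$ and write $e_j(b)=(x_{jm}(b)-1)e_m$. The element $x_{lk}(c)$ commutes with $x_{jm}(b)$ and fixes $e_m$.
* We have $x_{ij}(a)e_j(b)=e_j(b)+e_i(ab)$. This follows by applying (1) to $e_k$ and using the previous point.
* We have $e_i(a+b)=e_i(a)+e_i(b)$, because
$$x_{ij}(a)x_{ij}(b)e_j=x_{ij}(a)\bigl(e_j+e_i(b)\bigr)=e_j+e_i(a)+e_i(b).$$

So $(a_i)\mapsto\sum_i e_i(a_i)$ is an $H$-linear map $A^4\to P$. It is onto since $e_i(1)=e_i$. The natural map $P\to A^4$ is a left inverse for it, so $P\cong A^4$.

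Finally, if $N$ is the cokernel of a map $A^p\to A^q$, then $N^4$ is the cokernel of the induced map $(A^4)^p\to(A^4)^q$. This gives a finite presentation, which can be computed using the formula for $e_i(a)$. ∎

**Lemma 2.4.** *From a recursively presented group $H$ and a finitely presented $H$-module $M$, one can compute a finitely presented group $\Gamma$ and a finitely presented $\Gamma$-module which is a replica of $M$.*

*Proof.* Write $H=F/L$, with $F$ free on a finite set $X$, and denote by $\bar u$ the image in $H$ of $u\in F$. By (F1) we have a finitely presented group $E$ and a homomorphism $\pi:F\to E$ with kernel $L$. The graph $D\le F\times E$ of $\pi$ is finitely generated, so
$$K=\langle F\times E,\ t\mid tdt^{-1}=d\ \ (d\in D)\rangle$$
is finitely presented.

Identify $F$ with $F\times1$, so that $F\cap D=L$. By Britton's lemma, the subgroup $C=\langle F,tFt^{-1}\rangle$ of $K$ is the amalgamated product of $F$ and $tFt^{-1}$ over $L$. There is thus a homomorphism $\beta:C\to H$ which is $u\mapsto\bar u$ on $F$ and is trivial on $tFt^{-1}$. Let $B=K\times H$, and let $\Gamma$ be the HNN extension
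$$\Gamma=\langle B,\ s\mid s(c,1)s^{-1}=(c,\beta(c))\ \ (c\in C)\rangle .$$

The rope trick shows that $\Gamma$ is finitely presented. Keep the relations of $K$, the commutation of the generators of $K$ with those of $H$, and, for $x\in X$, the relations
$$sxs^{-1}=x\bar x,\qquad s(txt^{-1})s^{-1}=txt^{-1}.$$
For $u\in L$ we have $u=tut^{-1}$ in $K$. The retained relations give both $sus^{-1}=u\bar u$ and $sus^{-1}=u$, so they imply $\bar u=1$. The relations of $H$ are therefore redundant.

Let $K$ act trivially on $M$. Then $M$ is a finitely presented $B$-module: we add relations saying that the generators of $K$ fix the generators of $M$. The same presentation, read over $\Gamma$, defines the induced module
$$M'=\mathbb Z\Gamma\otimes_{\mathbb ZB}M=\bigoplus_{\gamma B\in\Gamma/B}\gamma M .$$

We claim that the vectors of $M'$ fixed by $t$ are exactly those of $M$. Let $\chi:B\to\mathbb Z$ send $t$ to $1$ and kill $F\times E$ and $H$. Both associated subgroups of the HNN extension lie in $\ker\chi$. Hence so does the stabilizer of every edge at the vertex $B$ of the Bass–Serre tree. It follows that no non-zero power of $t$ fixes a vertex other than $B$. A vector fixed by $t$ has a finite, $t$-invariant support in $\Gamma/B$, so it lies in $M$. This proves the claim.

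Every endomorphism $f$ of $M'$ therefore preserves $M$. Its restriction to $M$ is $H$-linear, and $f(\gamma m)=\gamma f(m)$ for all $\gamma\in\Gamma$ and $m\in M$. Conversely, this formula extends any endomorphism of $M$ to $M'$. So $M'$ is a replica of $M$. ∎

### 2.2 A finitely presented semidirect product

A finitely presented module need not give a finitely presented semidirect product, as $\mathbb Z\wr\mathbb Z$ shows. Doubling the module removes this obstacle.

**Lemma 2.5.** *From a finitely presented group $\Gamma$ and a finitely presented $\Gamma$-module $M$, one can compute a finite presentation of a group $V\rtimes R$ such that:*

* *$R$ is torsion-free hyperbolic, and has a non-trivial finitely generated normal subgroup $J$ such that $R/J$ maps onto $F_2$;*
* *the $R$-module $V$ is a replica of $M$.*

*Proof.* Let $Q$ be the finitely presented group obtained from $\Gamma\times\Gamma$ by adding two generators $\tau_1,\tau_2$ that commute with all the diagonal elements $(\gamma,\gamma)$. Killing $\Gamma\times\Gamma$ maps $Q$ onto $F_2$.

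The group $Q$ acts on $V=M\oplus M$. The subgroup $\Gamma\times\Gamma$ acts coordinatewise, and
$$\tau_1(m,m')=(m+m',m'),\qquad\tau_2(m,m')=(m,m+m').$$
An additive map commuting with $\tau_1$ and $\tau_2$ has the form $f\oplus f$. It commutes with $\Gamma\times\Gamma$ exactly when $f$ is $\Gamma$-linear. So $V$ is a replica of $M$.

Let $R\to Q$ be given by (F2), let $J$ be its kernel, and let $R$ act on $V$ through $Q$. The endomorphisms of $V$ are unchanged.

Let $m_1,\dots,m_k$ be the generators of $M$. Define a group $G'$ by adding generators $u_1,\dots,u_k,v_1,\dots,v_k$ to the presentation of $R$, with the relations below. In them, elements of $Q$ stand for fixed preimages in $R$.

(a) The two generators of $J$ commute with all the $u_i$ and $v_i$.

(b) The generators of $1\times\Gamma$ commute with the $u_i$, and those of $\Gamma\times1$ commute with the $v_i$.

(c) $[u_i,v_j]=1$ for all $i,j$.

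(d) Conjugation by $\tau_1$ sends $u_i\mapsto u_i$ and $v_i\mapsto u_iv_i$. Conjugation by $\tau_2$ sends $u_i\mapsto u_iv_i$ and $v_i\mapsto v_i$.

(e) The defining relations of $M$, written multiplicatively in any order, hold for the $u_i$ under conjugation by $\Gamma\times1$, and for the $v_i$ under conjugation by $1\times\Gamma$.

This presentation is finite. Sending $u_i\mapsto(m_i,0)$ and $v_i\mapsto(0,m_i)$ defines an epimorphism $G'\to V\rtimes R$. We show that it is injective.

Let $U$ be the subgroup generated by the $R$-conjugates of the $u_i$ and $v_i$, so that $G'=U\rtimes R$. Since $J$ is normal in $R$, it centralizes $U$ by (a). Thus $Q$ acts on $U$.

Write $u_i^\gamma$ and $v_i^\gamma$ for the images of $u_i$ and $v_i$ under $(\gamma,\gamma)$. By (b), the element $(\gamma,\delta)$ sends $u_i$ to $u_i^\gamma$ and $v_j$ to $v_j^\delta$. So (c) gives
$$[u_i^\gamma,v_j^\delta]=1\qquad\text{for all }\gamma,\delta\in\Gamma.\tag{2}$$
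As $\tau_1$ commutes with the diagonal, it fixes $u_i^\gamma$ and sends $v_j^\delta$ to $u_j^\delta v_j^\delta$. Applying $\tau_1$ to (2), we find that $u_i^\gamma$ commutes with $u_j^\delta v_j^\delta$, and hence with $u_j^\delta$. In the same way, applying $\tau_2$ shows that $v_i^\gamma$ commutes with $v_j^\delta$.

The $u_i^\gamma$ and $v_i^\gamma$ therefore generate an abelian group. Each generator of $Q$ maps this group onto itself, so it is all of $U$. By (e) there is an epimorphism $M\oplus M\to U$, and its composition with $U\to V$ is the identity. Hence $U\to V$ is an isomorphism and $G'\cong V\rtimes R$. ∎

### 2.3 Endomorphisms of the semidirect product

**Lemma 2.6.** *A group $R$ as in Lemma 2.5 is Hopfian and co-Hopfian, and $\mathrm{Out}(R)$ is finite.*

*Proof.* By (F4), it suffices to show that $R$ does not split over a trivial or infinite cyclic subgroup. Suppose it does, and let $T$ be the Bass–Serre tree. The action of $R$ on $T$ is minimal and has cyclic edge stabilizers.

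If $J$ fixes a vertex, its fixed subtree is $R$-invariant, and so equals $T$. Then $J$ lies in an edge stabilizer and is cyclic. This contradicts (F3), because $J$ is non-trivial and normal while $R$ is not cyclic.

Otherwise, the finitely generated group $J$ has a unique minimal invariant subtree, on which it acts with finite quotient. This subtree is $R$-invariant, and so equals $T$. Thus $R/J$ acts on the finite graph $J\backslash T$. The stabilizer of an edge of this graph has finite index in $R/J$, and it is cyclic, being the image of an edge stabilizer of $T$. This is impossible, since $R/J$ maps onto $F_2$. ∎

**Lemma 2.7.** *Let $R$ be as in Lemma 2.5 and let $V$ be any $R$-module. Then $G=V\rtimes R$ is Hopfian, respectively co-Hopfian, if and only if the module $V$ is.*

*Proof.* A module endomorphism $f$ of $V$ gives an endomorphism $(v,r)\mapsto(f(v),r)$ of $G$, which is injective, or surjective, exactly when $f$ is. So each property passes from $G$ to $V$.

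Conversely, let $\varphi$ be an endomorphism of $G$ which is injective or surjective, and let $p:G\to R$ be the projection.

The group $p\varphi(G)$ is not cyclic. This is clear if $\varphi$ is surjective. If $\varphi$ is injective and $p\varphi(G)$ were cyclic, then $G$ would be metabelian, whereas it maps onto $F_2$. The abelian group $p\varphi(V)$ is normal in $p\varphi(G)$, so it is trivial by (F3). Hence $\varphi(V)\subseteq V$, and $\varphi$ induces an endomorphism $\alpha$ of $R$.

If $\varphi$ is surjective, then so is $\alpha$. If $\varphi$ is injective, then $\varphi^{-1}(V)$ is abelian. In that case $\ker\alpha=\varphi^{-1}(V)/V$ is an abelian normal subgroup of $R$, and is trivial by (F3). In both cases $\alpha$ is an automorphism, by Lemma 2.6.

Since $\mathrm{Out}(R)$ is finite, some power $\alpha^n$ with $n\geq1$ is inner. Composing $\varphi^n$ with an inner automorphism of $G$, we get an endomorphism $\psi$ that preserves $V$ and induces the identity on $R$. As $V$ is abelian, $\psi|_V$ is $R$-linear. Moreover $\psi|_V$ is injective, or surjective, exactly when $\psi$ is, that is, exactly when $\varphi$ is.

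So if $V$ is Hopfian and $\varphi$ is surjective, then $\varphi$ is injective. If $V$ is co-Hopfian and $\varphi$ is injective, then $\varphi$ is surjective. ∎

*Proof of Theorem 2.1.* Apply Lemmas 2.3, 2.4 and 2.5 in turn. We obtain a finite presentation of $V\rtimes R$ satisfying items 1 and 2, in which $V$ is a replica of $N$. Items 3 and 4 follow from Lemma 2.7. ∎

## 3. Hopficity

Theorem 0.1 is the conjunction of the next two statements.

**Theorem 3.1.** *Hopficity of finitely presented groups is $\Pi^0_2$.*

*Proof.* A group is Hopfian if and only if every tuple of words defining a surjective endomorphism defines an automorphism. Defining a surjective endomorphism is $\Sigma^0_1$. Defining an automorphism is also $\Sigma^0_1$: we search for a second tuple defining an endomorphism such that both compositions fix the generators. A universally quantified implication between $\Sigma^0_1$ conditions is $\Pi^0_2$. ∎

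**Theorem 3.2.** *Hopficity of finitely presented groups is $\Pi^0_2$-hard.*

*Proof.* We reduce from $\mathbf{TOTAL}$. In the free ring $\mathbb Z\langle x,y,z\rangle$, put $d_k=xy^kz$ for $k\geq 0$. Let $A_e$ be the quotient by the relations
$$(1+d_{2n})(1+d_{2n+1})=1\quad(n\in\mathbb N),\qquad d_{2n}=d_{2n+1}=0\quad(n\in W_e).$$
This is a recursive presentation, computable from $e$.

Regard $A_e$ as a module over itself. Its endomorphisms are the right multiplications. Right multiplication by $b$ is surjective if and only if $ab=1$ for some $a$. In that case $(ba-1)b=0$, so it is injective if and only if $ba=1$. The module $A_e$ is thus Hopfian exactly when $ab=1$ implies $ba=1$ in $A_e$. We check that this happens if and only if $W_e=\mathbb N$.

* Suppose that $W_e=\mathbb N$. Then $A_e$ is the quotient of the free ring by the words $d_k$, so it is graded by length. The ideal $I$ generated by $x,y,z$ satisfies $A_e/I=\mathbb Z$ and $\bigcap_m I^m=0$. If $ab=1$, the constant term of $a$ is $\pm1$. So $a$ is invertible modulo every $I^m$, necessarily with inverse $b$. Hence $ba-1\in\bigcap_m I^m=0$.

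* Suppose that $n\notin W_e$. Let $U$ be the group of finitely supported integer sequences indexed by $\mathbb N$, with left shift $\lambda$ and right shift $\rho$. Then $\lambda\rho=1\ne\rho\lambda$. Put $\delta_{2n}=\lambda-1$, $\delta_{2n+1}=\rho-1$, and $\delta_k=0$ for all other $k$. Let the free ring act on $U\oplus U^{\mathbb N}$ by
$$z\bigl(u,(u_k)_k\bigr)=\bigl(0,(\delta_ku)_k\bigr),\qquad y\bigl(u,(u_k)_k\bigr)=\bigl(0,(u_{k+1})_k\bigr),\qquad x\bigl(u,(u_k)_k\bigr)=(u_0,0).$$
Then $d_k$ acts as $\delta_k\oplus0$, so all the relations of $A_e$ are satisfied. The elements $a=1+d_{2n}$ and $b=1+d_{2n+1}$ have $ab=1$. But $ba$ acts as $\rho\lambda\oplus1$, so $ba\neq1$.

By Theorem 2.1, the group $G(A_e,A_e)$ is Hopfian if and only if $e\in\mathbf{TOTAL}$, and its finite presentation is computable from $e$. ∎

## 4. Co-Hopficity

In the proof of Theorem 3.1, the injectivity of a *surjective* endomorphism had a finite certificate, namely an inverse. We first show that no such certificate exists for a general endomorphism. This accounts for the extra level.

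We use the following rings. In $\mathbb Z\langle x,y\rangle$, put $w_j=xy^{j+1}x$ for $j\ge0$. For a computable sequence $c=(c_j)$ of positive integers, let $B(c,e)$ be the quotient by the relations
$$c_jw_j=0\quad(j\in\mathbb N),\qquad w_j=0\quad(j\in W_e).$$
The ideal of relations is spanned by integer multiples of words. Hence, as an abelian group,
$$B(c,e)=\bigoplus_{u\in\{x,y\}^*}\bigl(\mathbb Z/m(u)\mathbb Z\bigr)\,u.\tag{3}$$
Here $m(u)=1$ if $u$ contains some $w_j$ with $j\in W_e$. Otherwise, $m(u)$ is the greatest common divisor of the $c_j$ such that $w_j$ occurs in $u$, with $m(u)=0$ if there is no such $j$. In particular, $w_j$ has additive order $c_j$ when $j\notin W_e$.

**Theorem 4.1.** *Given a finite presentation and an endomorphism of the group it defines, it is $\Pi^0_2$-complete to decide whether the endomorphism is injective.*

*Proof.* Injectivity of $\varphi$ says that, for every word $w$, if $\varphi(w)=1$ then $w=1$. This is $\Pi^0_2$.

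For hardness, take $c_j=2$ for all $j$ and $B=B(c,e)$. In $G(B,B)=V\rtimes R$, consider the endomorphism that squares the generators lying in $V$ and fixes those lying in $R$. It acts on $V$ as multiplication by $2$. It is injective if and only if $B$ has no element of additive order $2$. By (3), this means that $W_e=\mathbb N$. ∎

We now let the endomorphism vary. Theorem 0.2 follows from Theorems 4.2 and 4.3.

### 4.1 Co-Hopficity is in $\Pi^0_3$

**Theorem 4.2.** *Co-Hopficity of finitely presented groups is $\Pi^0_3$.*

*Proof.* A group fails to be co-Hopfian if and only if some tuple of words defines an endomorphism ($\Sigma^0_1$) that is injective ($\Pi^0_2$) and not surjective ($\Pi^0_1$). This condition is $\Sigma^0_3$. ∎

### 4.2 Co-Hopficity is $\Pi^0_3$-hard

**Theorem 4.3.** *Co-Hopficity of finitely presented groups is $\Pi^0_3$-hard.*

We build a module whose only endomorphisms are the multiplications by integers. Each input on which the machine does not halt creates torsion, which prevents finitely many primes from acting injectively. All the primes are ruled out only if there are infinitely many such inputs. The first point comes from the following lemma.

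**Lemma 4.4.** *The center of $B(c,e)$ is $\mathbb Z\cdot1$.*

*Proof.* Let $b$ be central, and call *support* of $b$ the set of words having a non-zero coefficient in (3). Adding a letter $y$ at either end of a word creates no occurrence of any $w_j$. Thus $m(yu)=m(uy)=m(u)$ for every word $u$.

Suppose that some word of the support contains $x$. Among such words, choose $u$ ending with the longest block of $y$'s, of length $r$ say. The word $uy$ has a non-zero coefficient in $by=yb$. So $uy=yu'$ for some $u'$ in the support of $b$. This word $u'$ contains $x$ and ends with $r+1$ letters $y$, contradicting the choice of $u$.

Hence $b=\sum_k b_ky^k$. For $k\geq1$, the words $xy^k$ and $y^kx$ are pairwise distinct and have $m=0$. So $xb=bx$ forces $b_k=0$ for all $k\ge1$. ∎

*Proof of Theorem 4.3.* We reduce from the complement of $\mathbf{COFINITE}$. Take $c_j=j!$, and put
$$B=B(c,e),\qquad A=B\otimes_{\mathbb Z}B^{\mathrm{op}}.$$
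The ring $A$ has a recursive presentation on four generators, computable from $e$.

Let $N$ be the $A$-module $B$, with $(a\otimes a')b=aba'$. It is the quotient of $A$ by the left ideal generated by all the elements $b\otimes1-1\otimes b$. The identity
$$bb'\otimes1-1\otimes bb'=(b\otimes1)(b'\otimes1-1\otimes b')+(1\otimes b')(b\otimes1-1\otimes b)$$
shows that the two elements with $b=x$ and $b=y$ already generate this ideal. So $N$ is finitely presented.

The endomorphisms of $N$ are the multiplications by central elements of $B$. By Lemma 4.4, they are the multiplications by integers $n$. The empty word generates a direct summand $\mathbb Z$ in (3). So multiplication by $0$ is not injective, and multiplication by $n$ is surjective only for $n=\pm1$. We now distinguish two cases.

* Suppose that $W_e$ is cofinite, and contains every $j>j_0$. Then each $m(u)$ is either $0$ or a divisor of $j_0!$. Multiplication by a prime larger than $j_0$ is injective and not surjective. So $N$ is not co-Hopfian.

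* Suppose that $W_e$ is not cofinite, and let $|n|\ge2$. Choose $j\ge|n|$ outside $W_e$. The element $w_j$ has order $j!$, so $(j!/|n|)\,w_j$ is non-zero and is killed by $n$. The only injective endomorphisms of $N$ are thus $\pm1$. So $N$ is co-Hopfian.

By Theorem 2.1, the group $G(A,N)$ is co-Hopfian if and only if $e\notin\mathbf{COFINITE}$. Its finite presentation is computable from $e$, which completes the reduction. ∎
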